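# Which categories admit a Reedy model structure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latching and matching objects make sense for any small category with an ordinal degree function. We determine exactly when they define a model structure on diagrams, both in the sense of Reedy and Kan and in the projective sense of Berger–Moerdijk and Shulman. For ordinary categories, existence for simplicial sets already forces the combinatorial conditions. In the projective case the answer is strictly larger than Shulman's class of almost c-Reedy categories. We also prove classifications for simplicial and linear categories. For finite-dimensional algebras over a perfect field, the two conditions are quasi-heredity and standard stratification.

## 1. Introduction

Let $C$ be a small category, possibly enriched, in which each object $x$ has an ordinal degree $|x|$. We call $C$ *graded* and assume nothing else. Let $C_{<\delta}$ be the full subcategory of objects of degree less than $\delta$.

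For a diagram $X\in M^C$, let $L_xX$ and $M_xX$ be the values at $x$ of the left and right Kan extensions of $X|_{C_{<|x|}}$. A map $f:X\to Y$ has relative latching and matching maps
$$\ell_xf:X_x\sqcup_{L_xX}L_xY\to Y_x,\qquad m_xf:X_x\to M_xX\times_{M_xY}Y_x .$$
For a class $\mathcal K$ of maps of $M$, let $\mathrm{Lat}(\mathcal K)$ be the class of $f$ with every $\ell_xf\in\mathcal K$. Define $\mathrm{Mat}(\mathcal K)$ in the same way using $m_xf$.

**Definition.** Let $M$ be a complete and cocomplete model category. We say that $M^C$ *has the projective Reedy structure* if the objectwise weak equivalences and $\mathrm{Mat}(\mathrm{Fib})$ are the weak equivalences and fibrations of a model structure. It *has the Reedy structure* if, in addition, the cofibrations of this structure are $\mathrm{Lat}(\mathrm{Cof})$.

### 1.1. Previous results

Reedy and Kan constructed the Reedy structure over Reedy categories [Ho, Ch. 5]. Cisinski [Ci] and Berger–Moerdijk [BM] allowed automorphisms, and Angeltveit [An] allowed enrichment. Riehl and Verity [RV] derived the classical theory from a cell decomposition of the hom bifunctor.

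The most general conditions on $C$ that I know are Shulman's [Sh]. He constructs the Reedy structure over *almost-Reedy* categories and the projective one over *almost c-Reedy* categories, ordinary or enriched. All these categories are *bistratified*, that is, built by iterated collages.

Shulman also proves a partial converse [Sh, Theorems 7.8 and 8.7]. For an ordinary category already assumed bistratified, his conditions are equivalent to the hypotheses of his bigluing theorem holding for all $M$. Neither bistratification nor those hypotheses are deduced from the existence of the model structure. He remarks that there is "not much hope" of an enriched analogue [Sh, §9]. Cagne and Melliès [CM] give a necessary and sufficient condition for a single gluing step. It concerns the weak equivalences of the given model categories and is not a condition on $C$.

In the linear setting, Dalezios and Šťovíček [DS] lift abelian model structures over linear Reedy categories and show that Reedy algebras are quasi-hereditary. Conde, Dalezios and Koenig [CDK] identify Reedy algebras as the quasi-hereditary algebras with a triangular decomposition, a proper subclass. Di, Li and Liang [DLL] treat generalized linear Reedy categories, which are analogues of standardly stratified algebras, again assuming a triangular decomposition.

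### 1.2. Ordinary categories

We use Shulman's terms. A morphism is *level* if its domain and codomain have the same degree. A factorization of $x\to y$ is *fundamental* if it passes through an object of degree less than $\min(|x|,|y|)$. A morphism is *basic* if it has no fundamental factorization. Consider the condition

**(Conn)** The category of fundamental factorizations of each non-basic morphism is connected.

A category is almost-Reedy if and only if it satisfies (Conn) and its basic level morphisms are exactly the identities [Sh, Theorem 7.11].

Call an object *redundant* if it is a retract of an object of smaller degree. The *core* of $C$ is a full subcategory containing one object from each isomorphism class of non-redundant objects, chosen non-redundant.

A *$\delta$-module* is a functor from the full subcategory of objects of degree $\delta$ to pointed sets that sends non-basic morphisms to zero maps. It is *projective* if every surjection onto it splits. For $|x|\ge\delta$ there is a $\delta$-module
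$$B^x_\delta(y)=\{\text{basic maps }x\to y\}\sqcup\{0\},$$
in which a non-basic composite is read as $0$.

**Theorem 1.** *Let $C$ be any graded category.*

1. *The following are equivalent:*
   - *$M^C$ has the Reedy structure for every model category $M$;*
   - *$\mathbf{sSet}^C$ has the Reedy structure;*
   - *the core of $C$ is almost-Reedy.*
2. *The following are equivalent:*
   - *$M^C$ has the projective Reedy structure for every cofibrantly generated $M$;*
   - *$\mathbf{sSet}^C$ has the projective Reedy structure;*
   - *$C$ satisfies (Conn), and $B^x_\delta$ is projective whenever $\delta<|x|$.*

Almost c-Reedy categories satisfy the last condition together with three further axioms [Sh, Theorem 8.13]. Identities must be basic, basic level maps must be closed under composition, and basic degree-lowering maps must be closed under postcomposition with basic level maps. Part 2 removes all three, and §8 gives examples.

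### 1.3. Enriched categories

Write $\hat\otimes$ for a pushout product, and abbreviate "weak factorization system" to wfs. A *base* is a bicomplete closed symmetric monoidal category $V$ with a wfs $(\mathcal L_V,\mathcal R_V)$ such that $\mathcal L_V$ is closed under $\hat\otimes$ and contains $\emptyset\to\mathbb 1$. The *standard bases*, for a field $k$, are:

- $\mathbf{Set}$ and $\mathbf{Vect}_k$, with injections and surjections;
- $\mathbf{sSet}$ and $\mathbf{sVect}_k$, with monomorphisms and trivial Kan fibrations.

As in [Sh, §9], a wfs $(\mathcal L,\mathcal R)$ on a bicomplete $V$-category is a *$V$-wfs* if $\mathcal L_V\hat\otimes\mathcal L\subseteq\mathcal L$. A *model $V$-category* is a bicomplete $V$-category with a model structure whose two wfs are $V$-wfs. This includes all $V$-model categories in the usual sense. For $\mathbf{Set}$ it means any model category, and for $\mathbf{Vect}_k$ any $k$-linear one.

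For a graded $V$-category $C$, put $h^x=C(x,-)$, $h_y=C(-,y)$ and
$$S_\delta(x,y)=\int^{z\in C_{<\delta}}C(z,y)\otimes C(x,z).$$
Composition gives maps
$$b^x:S_{|x|}(x,-)\to h^x,\qquad b_y:S_{|y|}(-,y)\to h_y,\qquad \beta_{x,y}:S_{\min(|x|,|y|)}(x,y)\to C(x,y).$$
For a class $\mathcal K$ of maps, write $\mathcal K^\square$ and ${}^\square\mathcal K$ for its right and left lifting classes, and put $\overline{\mathcal K}={}^\square(\mathcal K^\square)$. A map of $V^C$ is *cellular* if it lies in $\overline{\{b^y\hat\otimes i: y\in C,\ i\in\mathcal L_V\}}$. We use three conditions.

- **(I)** Every $\beta_{x,y}$ lies in $\mathcal L_V$.
- **(P)** Every $\emptyset\to h^x$ is cellular.
- **(H)** The map $\emptyset\to C(-,-)$ of $V^{C^{op}\otimes C}$ lies in $\overline{\{b^y\hat\otimes i\hat\otimes b_z: y,z\in C,\ i\in\mathcal L_V\}}$.

Condition (H) is a version of the Riehl–Verity decomposition, up to retract.

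**Theorem 2.** *Let $V$ be a base and $C$ a graded $V$-category.*

1. *If (I) and (P) hold, then $M^C$ has the projective Reedy structure for every cofibrantly generated model $V$-category $M$.*
2. *If (I) and (H) hold, then $M^C$ has the Reedy structure for every such $M$.*
3. *If $V$ is standard, the converses of 1 and 2 hold. For the converse of 1, the single category $M=sV$ of §4 suffices.*

For $V=\mathbf{sSet}$, part 3 quantifies over more than the simplicial model categories. For the Reedy structure this can be avoided. Say that $C$ has *discrete strata* if $\beta_{x,y}$ is invertible for distinct $x,y$ of equal degree, and every map $(\beta_{x,x},\mathrm{id}_x):S_{|x|}(x,x)\sqcup\mathbb 1\to C(x,x)$ is invertible. Shulman's almost-Reedy $V$-categories are those with discrete strata that satisfy (I). The objects of an enriched core are chosen in the underlying category.

**Theorem 3.** *Let $C$ be a graded simplicial category. Then $M^C$ has the Reedy structure for every simplicial model category $M$ if and only if the core of $C$ is an almost-Reedy simplicial category.*

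### 1.4. Algebras

Let $\Lambda$ be a finite-dimensional $k$-algebra. Write $1=\sum_xe_x$ as a sum of nonzero orthogonal idempotents, with degrees in $\{0,\dots,n-1\}$, and let $C(x,y)=e_y\Lambda e_x$. Let $J_\delta$ be the ideal generated by the $e_x$ with $|x|<\delta$.

The chain $0=J_0\subseteq\dots\subseteq J_n=\Lambda$ is a *standard stratification* if each $J_{\delta+1}/J_\delta$ is a projective left $\Lambda/J_\delta$-module [CPS]. It is a *heredity chain* if, moreover, each $e(\Lambda/J_\delta)e$ is semisimple, where $e=\sum_{|x|=\delta}e_x$. Repeated terms are allowed. An algebra with a heredity chain is called quasi-hereditary [DR].

**Theorem 4.** *Let $\mathrm{Ch}_{\ge0}(k)$ have its usual model structure.*

1. *$\mathrm{Ch}_{\ge0}(k)^C$ has the projective Reedy structure if and only if $(J_\delta)$ is a standard stratification.*
2. *For $k$ perfect, it has the Reedy structure if and only if $(J_\delta)$ is a heredity chain.*

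*In each case the structure then exists for every cofibrantly generated $k$-linear model category. If $\Lambda/\mathrm{rad}\,\Lambda=\prod_xke_x$, then 2 holds over any field, and the structure then exists for every $k$-linear model category.*

The calculus in §2 comes from [RV]. The idea of testing with weak equivalences stable under pushout or pullback comes from [Sh, §7].

## 2. Cells

We repeatedly use the following *closure principle*. Let $\hat F$ be a pushout-product construction formed from left adjoints, and let $\mathcal L$ be a left lifting class. If $\hat F(\mathcal K)\subseteq\mathcal L$, then $\hat F(\overline{\mathcal K})\subseteq\mathcal L$. This follows by transposing lifting problems.

We have $\ell_yf=b_y\hat\otimes_Cf$, and $m_xf$ is the Leibniz weighted limit of $f$ by $b^x$. Hence, for any wfs $(\mathcal L,\mathcal R)$,
$$\mathrm{Mat}(\mathcal R)=\{b^x\hat\otimes l: x\in C,\ l\in\mathcal L\}^\square. \tag{1}$$
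In particular, the cellular maps are ${}^\square\mathrm{Mat}(\mathcal R_V)$.

Let $\mathrm{sk}_\delta\dashv\mathrm{cosk}_\delta$ denote restriction to $C_{<\delta}$ followed by left, respectively right, Kan extension. Then $b^x$ is the counit $\mathrm{sk}_{|x|}h^x\to h^x$.

**Lemma 2.1.**

(a) *The component $b^x(y)$ is $\beta_{x,y}$ if $|x|\le|y|$, and is invertible otherwise. The map $b_y(x)=\ell_y(\emptyset\to h^x)$ is $\beta_{x,y}$ if $|y|\le|x|$, and is invertible otherwise.*

(b) *Let $f$ be a map of diagrams on $C_{<\delta}$. Its left Kan extension has latching map $\ell_yf$ at $y$ if $|y|<\delta$, and an invertible latching map otherwise. The dual holds for right Kan extensions and matching maps.*

(c) *The map $\ell_y(b^x)$ is $\beta_{x,y}$ if $|x|=|y|$, and is invertible otherwise.*

*Proof.* Part (a) is the co-Yoneda lemma. For (b), the functor $L_y$ depends only on the restriction to $C_{<|y|}$. If $|y|\ge\delta$, a diagram $X$ left Kan extended from $C_{<\delta}$ is also left Kan extended from $C_{<|y|}$, so $L_yX\cong X_y$.

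For (c), the map $b^x$ is invertible in degrees below $|x|$, which settles the cases $|y|\le|x|$. It is left Kan extended from $C_{\le|x|}$, so (b) settles the case $|y|>|x|$. ∎

**Lemma 2.2.** *Let $(\mathcal L,\mathcal R)$ be a $V$-wfs on $M$.*

(a) *If (P) holds, every map in $\mathrm{Mat}(\mathcal R)$ is objectwise in $\mathcal R$.*

(b) *If (I) holds, every map in ${}^\square\mathrm{Mat}(\mathcal R)$ is objectwise in $\mathcal L$.*

(c) *If $\beta_{x,y}\in\mathcal L_V$ whenever $|x|=|y|$, then ${}^\square\mathrm{Mat}(\mathcal R)\subseteq\mathrm{Lat}(\mathcal L)$.*

(d) *If (H) holds, then $\mathrm{Lat}(\mathcal L)\subseteq{}^\square\mathrm{Mat}(\mathcal R)$.*

(e) *Conditions (I) and (H) together imply (P).*

*Proof.* Each part is an instance of the closure principle.

(a) Fix $l\in\mathcal L$. The operation $-\hat\otimes l$ sends $b^y\hat\otimes i$ to $b^y\hat\otimes(i\hat\otimes l)\in{}^\square\mathrm{Mat}(\mathcal R)$. By (P), $h^x\otimes l$ therefore lifts against every $p\in\mathrm{Mat}(\mathcal R)$. Equivalently, $l$ lifts against $p_x$.

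(b), (c) Evaluation at $y$ and $\ell_y$ send $b^x\hat\otimes l$ to $b^x(y)\hat\otimes l$ and $\ell_y(b^x)\hat\otimes l$ respectively. Under the respective hypotheses these lie in $\mathcal L$, by Lemma 2.1.

(d) Let $f\in\mathrm{Lat}(\mathcal L)$. The operation $-\hat\otimes_Cf$ sends $b^y\hat\otimes i\hat\otimes b_z$ to $b^y\hat\otimes(i\hat\otimes\ell_zf)\in{}^\square\mathrm{Mat}(\mathcal R)$. It sends $\emptyset\to C(-,-)$ to $f$.

(e) Evaluate the contravariant variable at $x$. This sends $b^y\hat\otimes i\hat\otimes b_z$ to the cellular map $b^y\hat\otimes(i\hat\otimes b_z(x))$, and it sends $C(-,-)$ to $h^x$. ∎

**Lemma 2.3.** *Restriction to the core $C^\circ$ is an equivalence $M^C\to M^{C^\circ}$. It preserves and reflects objectwise weak equivalences, $\mathrm{Lat}(\mathcal L)$ and $\mathrm{Mat}(\mathcal R)$.*

*Proof.* Isomorphic non-redundant objects have equal degree. By induction, every $x$ is therefore a retract of an object of $C^\circ$ of degree at most $|x|$. This gives the equivalence and the claim about weak equivalences.

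It also shows that every restriction $M^{C_{<\delta}}\to M^{C^\circ_{<\delta}}$ is an equivalence. So latching and matching maps at objects of $C^\circ$ can be computed in either category. If $x$ is a retract of $z$ with $|z|<|x|$, then $b^x$ is a retract of the isomorphism $S_{|x|}(z,-)\to h^z$, and similarly for $b_x$. Redundant objects therefore impose no conditions. ∎

## 3. Existence

Write $\mathrm{TFib}$ for the trivial fibrations of $M$.

**Proposition 3.1.** *Assume (I) and (P). Let $M$ be a model $V$-category for which $\mathrm{Mat}(\mathrm{Fib})$ and $\mathrm{Mat}(\mathrm{TFib})$ are right classes of wfs. Then $M^C$ has the projective Reedy structure, and its trivial fibrations are $\mathrm{Mat}(\mathrm{TFib})$.*

*Proof.* Let $\mathcal W$ be the class of objectwise weak equivalences. Lemma 2.2(a) gives $\mathrm{Mat}(\mathrm{TFib})\subseteq\mathrm{Mat}(\mathrm{Fib})\cap\mathcal W$.

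Conversely, let $p:X\to Y$ lie in $\mathrm{Mat}(\mathrm{Fib})\cap\mathcal W$. Suppose inductively that $m_yp\in\mathrm{TFib}$ for $|y|<|x|$. By Lemma 2.1(b), $\mathrm{cosk}_{|x|}p\in\mathrm{Mat}(\mathrm{TFib})$, so its value $M_xp$ at $x$ is a trivial fibration. So is the pullback $M_xX\times_{M_xY}Y_x\to Y_x$. Two-out-of-three gives $m_xp\in\mathrm{TFib}$.

By Lemma 2.2(b), ${}^\square\mathrm{Mat}(\mathrm{Fib})\subseteq{}^\square\mathrm{Mat}(\mathrm{TFib})\cap\mathcal W$. Given $f$ in the right-hand side, factor it as $pj$ with $j\in{}^\square\mathrm{Mat}(\mathrm{Fib})$ and $p\in\mathrm{Mat}(\mathrm{Fib})$. Then $p\in\mathcal W$, so $f$ lifts against $p$ and is a retract of $j$. Thus the two wfs and $\mathcal W$ form a model structure. ∎

**Lemma 3.2.** *If (I) holds and $M$ is cofibrantly generated, the two wfs required in Proposition 3.1 exist.*

*Proof.* Let $(\mathcal L,\mathcal R)$ be either wfs of $M$, with generating set $\mathcal G$. The domains of the maps in $\mathcal G$ are small relative to $\mathcal L$ [Ho, Proposition 2.1.16]. By (1), we need only factor a given map $X\to Y$.

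Starting from $Z=X$, we modify $Z\to Y$ at each degree $\delta$ in turn, taking colimits at limit stages. At stage $\delta$, run the small object argument with the cells $b^y\hat\otimes g$, for $|y|=\delta$ and $g\in\mathcal G$.

These cells are invertible in degrees below $\delta$. So the objects $P_y=M_yZ\times_{M_yY}Y_y$ with $|y|=\delta$ stay fixed during this stage. The lifting problems are those of $g$ against $Z_y\to P_y$. By (I), each attachment changes $Z_y$ by a map in $\mathcal L$. The argument therefore terminates with every $Z_y\to P_y$ in $\mathcal R$, and later stages do not alter degrees at most $\delta$. ∎

**Proof of Theorem 2, parts 1 and 2.** Part 1 follows from Proposition 3.1 and Lemma 3.2. Under (I) and (H), condition (P) holds by Lemma 2.2(e), and the cofibrations are $\mathrm{Lat}(\mathrm{Cof})$ by Lemma 2.2(c) and (d). ∎

We also need the following, which is essentially [Sh, Theorem 9.9].

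**Corollary 3.3.** *If $C$ has discrete strata and satisfies (I), then $M^C$ has the Reedy structure for every model $V$-category $M$.*

*Proof.* With discrete strata, $(\mathrm{Lat}(\mathcal L),\mathrm{Mat}(\mathcal R))$ is a wfs for every wfs $(\mathcal L,\mathcal R)$ on a bicomplete $V$-category [Sh, Theorems 9.5 and 9.6]. By (I) and Lemma 2.1(a), $\emptyset\to h^x$ lies in $\mathrm{Lat}(\mathcal L_V)$, so (P) holds. Apply Proposition 3.1. ∎

## 4. Necessity

In this section $V$ is standard. Thus $V=\mathcal A$ or $V=s\mathcal A$, where $\mathcal A$ is $\mathbf{Set}$ or $\mathbf{Vect}_k$. Let $\Gamma_m:V\to\mathcal A$ be evaluation in simplicial degree $m$, or the identity if $V=\mathcal A$. A *point* of $A\in V$ is a map $\mathbb 1\to A$, that is, an element of $\Gamma_0A$.

### 4.1. The test category

Let $T=sV$ be the category of simplicial objects in $V$, with $V$ acting levelwise. If $V=\mathcal A$, give $T$ its usual model structure. If $V=s\mathcal A$, give it the classical Reedy structure with respect to the simplicial variable of $V$. In both cases $T$ is cofibrantly generated, and $f$ is a weak equivalence exactly when each $\Gamma_mf$ is one in $s\mathcal A$.

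For a simplicial set $K$, let $X[K]\in V$ be the $K$-weighted limit of $X\in T$, so that $X[\Delta^n]=X_n$. Write $p[j]$ for the corresponding Leibniz construction. Then $p$ is a fibration exactly when $p[j]\in\mathcal R_V$ for all horn inclusions $j$. It is a trivial fibration exactly when this holds for all boundary inclusions. Since $p\mapsto p[j]$ commutes with Leibniz cotensors by maps of $V$, the category $T$ is a model $V$-category.

The functor $X\mapsto X_0$ has a left adjoint $c$, the constant functor. It has a right adjoint $E$, which satisfies $(EA)[K]=A^{K_0}$. For $r\in\mathcal R_V$, the map $(Er)[\partial\Delta^n\to\Delta^n]$ is $r$ if $n=0$ and is invertible otherwise. So $Er$ is a trivial fibration. As $E$ preserves weighted limits,
$$q\in\mathrm{Mat}(\mathcal R_V)\ \Longrightarrow\ Eq\in\mathrm{Mat}(\mathrm{TFib}). \tag{2}$$

### 4.2. Consequences of a model structure

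**Lemma 4.1.** *Consider any model structure on $T^C$ whose weak equivalences are the objectwise ones.*

(a) *If $p:X\to Y$ is a trivial fibration, then $p_0:X_0\to Y_0$ is objectwise surjective on points.*

(b) *Every trivial cofibration is an objectwise monomorphism.*

*Proof.* (a) Pull $p$ back along $cY_0\to Y$, evaluate at an object, and apply $\Gamma_0$. The result is a weak equivalence to a discrete simplicial set, so it is surjective on vertices.

(b) Suppose a trivial cofibration $f:X\to Y$ is not objectwise monic. Choose $y$ and $m$ such that $g=\Phi f$ is not monic, where $\Phi=\Gamma_m\circ\mathrm{ev}_y:V^C\to\mathcal A$ is applied levelwise. The functor $\Phi$ preserves limits and colimits, and it has a right adjoint $\Psi$.

Let $N$ denote normalized chains, taking coefficients in $k=\mathbb Q$ if $\mathcal A=\mathbf{Set}$. Then $Ng$ is a quasi-isomorphism, and by the Dold–Kan theorem it is not injective. Choose $a\ne0$ in its kernel, of least degree $n$. By minimality $a$ is a cycle, and since $Ng$ is injective on homology, $a=dw$ for some $w$. Now $Ng(w)$ is a cycle. Since $Ng$ is surjective on homology, we may subtract a cycle from $w$ and assume that $Ng(w)$ is a boundary.

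As $dw\neq0$, the chain $w$ is not a boundary. So some $(n+1)$-cocycle $\varphi$ has $\varphi(w)\ne0$. It is classified by a map $\Phi X\to K$, where $K$ is the Eilenberg–Mac Lane object corresponding under Dold–Kan to $k$ placed in degree $n+1$. The object $K$ is terminal in simplicial degrees at most $n$, and hence so is $K'=\Phi\Psi K$.

Push $f$ out along the adjoint map $X\to\Psi K$ and apply $\Phi$. This gives a commutative square
$$\begin{array}{ccc}\Phi X&\longrightarrow&K'\\ \downarrow&&\downarrow\\ \Phi Y&\longrightarrow&K''\end{array}$$
whose right side is a weak equivalence.

Let $w'\in N_{n+1}K'$ be the image of $w$. It is a cycle, because $K'$ is terminal in degrees at most $n$. It is not a boundary, because $\varphi$ is pulled back from $K$ through the counit $K'\to K$. But its image in $NK''$ is the image of the boundary $Ng(w)$. So $K'\to K''$ is not injective on homology, a contradiction. ∎

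**Proposition 4.2.** *If $T^C$ has the projective Reedy structure, then (I) and (P) hold.*

*Proof.* We do not yet know the trivial fibrations of this structure, so we begin by producing some.

*Step 1: fibrations lift paths.* Let $p:X\to Y$ lie in $\mathrm{Mat}(\mathrm{Fib})$, and let $\iota:\{0\}\to\Delta^1$ be the inclusion. Define $X^{\Delta^1}$ objectwise by $(X^{\Delta^1})_n=X[\Delta^1\times\Delta^n]$, and consider the map induced by $\iota$,
$$p':X^{\Delta^1}\to X\times_YY^{\Delta^1}.$$
For a horn inclusion $j$ we have $(m_xp')[j]=(m_xp)[j\hat\times\iota]$. This lies in $\mathcal R_V$ because $j\hat\times\iota$ is anodyne. So $p'$ is a fibration.

After evaluating at an object and applying $\Gamma_m$, both sides of $p'$ contain $X$ as a deformation retract, by contraction of paths. Thus $p'$ is a trivial fibration. By Lemma 4.1(a), the map $X_1\to X_0\times_{Y_0}Y_1$ is objectwise surjective on points.

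*Step 2: (P).* We must show that every $q:A\to B$ in $\mathrm{Mat}(\mathcal R_V)$ is objectwise surjective on points.

We may assume that every $A_x$ has a point. In the linear cases this is automatic. In the other cases, replace $q$ by $q\sqcup\mathrm{id}:A\sqcup1\to B\sqcup1$, where $1$ is the terminal diagram. This map is still in $\mathrm{Mat}(\mathcal R_V)$. Indeed, the generating cells have codomain $h^y$ or $h^y\times\Delta^n$, and by the Yoneda lemma a map from such an object to $B\sqcup1$ factors through one summand.

By (2), Step 1 applies to $Eq$. It says that $\mathrm{id}\times q_x:A_x\times A_x\to A_x\times B_x$ is surjective on points. Since $A_x$ has a point, $q_x$ is surjective on points.

*Step 3: (I).* The copower $j=\iota\cdot\mathbb 1$ is a trivial cofibration of $T$. By (1), $b^x\hat\otimes j$ is a trivial cofibration of $T^C$, so it is objectwise monic by Lemma 4.1(b). Its value at $y$ in simplicial degree $0$ is $\mathrm{id}\sqcup b^x(y)$. Hence $\beta_{x,y}$ is monic for $|x|\le|y|$.

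Now (P) and Lemma 2.2(c) give $(\emptyset\to h^x)\in\mathrm{Lat}(\mathcal L_V)$. By Lemma 2.1(a), $\beta_{x,y}$ is monic for $|y|\le|x|$ as well. ∎

Any wfs $(\mathcal L,\mathcal R)$ defines a *trivial model structure*, with cofibrations $\mathcal L$, fibrations $\mathcal R$, and all maps as weak equivalences. Let $U$ be $V^{C^{op}}$ with the trivial model structure of the wfs generated by the maps $i\hat\otimes b_z$, where $z\in C$ and $i$ runs over generators of $\mathcal L_V$. This wfs exists by the small object argument, and it is a $V$-wfs by the closure principle. So $U$ is a cofibrantly generated model $V$-category.

**Lemma 4.3.** *If $U^C$ has the Reedy structure, then (H) holds.*

*Proof.* Regard $C(-,-)$ as the diagram $y\mapsto h_y$ in $U$. Its latching maps are the cofibrations $b_y$, so it is cofibrant. All fibrations of $U^C$ are trivial, and by adjunction they form the class $\{b^y\hat\otimes i\hat\otimes b_z\}^\square$. This is (H). ∎

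Proposition 4.2 and Lemma 4.3 prove **Theorem 2, part 3**.

## 5. Proof of Theorem 1

The first lemma also covers $V=\mathbf{Vect}_k$. In that case a $\delta$-module is a linear functor from the full subcategory of objects of degree $\delta$ to $\mathbf{Vect}_k$ that kills every map factoring through a lower degree.

**Lemma 5.1.** *Let $V$ be $\mathbf{Set}$ or $\mathbf{Vect}_k$. Suppose that (H) holds or that $(sV)^C$ has the Reedy structure. Then every surjection of $\delta$-modules splits.*

*Proof.* We first show that every $u\in\mathrm{Lat}(\mathcal L_V)$ lifts against every $q\in\mathrm{Mat}(\mathcal R_V)$. Under (H) this is Lemma 2.2(d). Under the other hypothesis, $cu$ is a cofibration, and $Eq$ is a trivial fibration by (2), Proposition 4.2 and §3. By adjunction, $u$ lifts against $q$.

Let $r:P'\to P$ be a surjection of $\delta$-modules. Extend $P$, $P'$ and the zero module to $C_{\le\delta}$ by zero objects in lower degrees, and regard them as $V$-valued diagrams. By Lemma 2.1(b), the left Kan extension of $0\to P$ lies in $\mathrm{Lat}(\mathcal L_V)$, and the right Kan extension of $r$ lies in $\mathrm{Mat}(\mathcal R_V)$. So $0\to P$ lifts against $r$ on $C_{\le\delta}$. This gives a section of $r$ that preserves $0$. ∎

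**Lemma 5.2.** *Let $C$ be an ordinary graded category equal to its core. If all surjections of $\delta$-modules split, for every $\delta$, then the basic level morphisms are exactly the identities.*

*Proof.* Identities are basic because no object is redundant. Let $f:x\to y$ be basic and level, of degree $\delta$. Let $P=B^x_\delta$, and let $P'$ be the submodule generated by $f$.

Suppose $\mathrm{id}_x\notin P'$. A section $s$ of $P\to P/P'$ must send the class of $\mathrm{id}_x$ to $\mathrm{id}_x$. Then $f=f\cdot s[\mathrm{id}_x]=s[f]=0$, which is absurd. So $gf=\mathrm{id}_x$ for some $g$. This $g$ is also basic and level, so it too has a left inverse. Hence $f$ is invertible, and $x=y$.

It follows that $P(x)=G\sqcup\{0\}$ with $G=\mathrm{Aut}(x)$. Let $G$ act on $P$ by precomposition. The class of $\mathrm{id}_x$ in $P/G$ is fixed by postcomposition with $G$. A section of $P\to P/G$ sends it to an element of $G$ fixed by all left translations. So $G$ is trivial. ∎

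The fibre of $\beta_{x,y}$ over $f$ is the set of components of the category of fundamental factorizations of $f$. Thus, over $\mathbf{Set}$, condition (I) is (Conn).

**Proof of Theorem 1, part 1.** By Lemma 2.3 we may assume that $C$ is its own core. Suppose $\mathbf{sSet}^C$ has the Reedy structure. Proposition 4.2 gives (Conn), and Lemmas 5.1 and 5.2 then show that $C$ is almost-Reedy. If $C$ is almost-Reedy, Corollary 3.3 gives the Reedy structure for every $M$. ∎

**Proof of Theorem 1, part 2.** By Theorem 2, it suffices to assume (I) and show that (P) is equivalent to projectivity of all $B^x_\delta$ with $\delta<|x|$. The modules $B^y_\delta$ with $|y|=\delta$ are representable. So the projective $\delta$-modules are the retracts of wedges of these.

Assume (P). For $X\in\mathbf{Set}^C$, let $QX$ be the $\delta$-module whose value at $y$ is $X_y\sqcup\{0\}$ with the image of $L_yX$ collapsed to $0$. The functor $Q$ preserves colimits. It sends $b^y$ to $0\to B^y_\delta$ if $|y|=\delta$, and to an isomorphism otherwise. By (P) and the small object argument, $h^x$ is a retract of a cell complex built from the maps $b^y$. So $B^x_\delta=Qh^x$ is projective.

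Conversely, assume these modules are projective. The map $\emptyset\to h^x$ is the transfinite composite of the maps $\mathrm{sk}_\delta h^x\to\mathrm{sk}_{\delta+1}h^x$ for $\delta<|x|$, followed by $b^x$. We show that each of these maps is cellular.

By (I), the map with index $\delta$ is the left Kan extension of an inclusion $A\subseteq B$ of diagrams on $C_{\le\delta}$. Here $B=C(x,-)$, and $A$ consists of the maps that factor through a degree below $\delta$.

Working on $C_{\le\delta}$, attach to $A$ one cell $b^y$ for each basic $f:x\to y$ with $|y|=\delta$, by precomposition with $f$. We obtain an inclusion $A\subseteq B'$ and a surjection $\pi:B'\to B$ that is the identity on $A$. The induced surjection of $\delta$-modules $B'/A\to B/A=B^x_\delta$ has a section $s$. Define $\sigma:B\to B'$ to be the identity on $A$ and $s$ elsewhere, so that $\pi\sigma=\mathrm{id}$.

To check naturality, let $f\in B\setminus A$ and let $g$ be a morphism composable with it.

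- If $gf\notin A$, then $g$ is level, and $g\sigma(f)=\sigma(gf)$ by naturality of $s$.
- If $gf\in A$, then $g\sigma(f)\in A$. For level $g$ this is naturality of $s$, and otherwise it holds because $B'=A$ in lower degrees. Therefore $g\sigma(f)=\pi(g\sigma(f))=gf=\sigma(gf)$.

So $A\to B$ is a retract of $A\to B'$, and its left Kan extension is cellular. ∎

## 6. Proof of Theorem 3

We may assume that $C$ is its own core. Sufficiency is Corollary 3.3.

For necessity, note that the trivial model structure of an $\mathbf{sSet}$-wfs is a simplicial model structure. Apply the hypothesis to the one on $\mathbf{sSet}$ given by $(\mathcal L_V,\mathcal R_V)$. We obtain
$$\mathrm{Lat}(\mathcal L_V)={}^\square\mathrm{Mat}(\mathcal R_V). \tag{3}$$
This class contains each $b^x$. By Lemma 2.1(c), $\beta_{x,y}$ is monic whenever $|x|=|y|$.

Applying the hypothesis to $U$ gives (H), by Lemma 4.3. So $C(-,-)$ is a retract of a cell complex with cells $b^y\hat\otimes i\hat\otimes b_z$. Passing to $n$-simplices preserves colimits, products and monomorphisms. Hence the ordinary category $C_n$ with hom-sets $C(x,y)_n$ satisfies (H) over $\mathbf{Set}$.

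A vertex of $\Delta^n$ gives a functor $C_n\to C_0$ that is the identity on objects, so $C_n$ is also its own core. By Lemmas 5.1 and 5.2, its basic level morphisms are exactly the identities. Thus $C$ has discrete strata. In particular, $\mathrm{id}_x$ is the only vertex in its component of $C(x,x)$.

Now apply the hypothesis to the Kan–Quillen structure. By (3), every $q:A\to B$ in $\mathrm{Mat}(\mathcal R_V)$ is a trivial fibration of the resulting structure on $\mathbf{sSet}^C$. Its pullback along any map $h^x\to B$ is a weak equivalence at $x$, and so hits the vertex $\mathrm{id}_x$. Hence $h^x\to B$ lifts to $A$.

By (3) again, $(\emptyset\to h^x)\in\mathrm{Lat}(\mathcal L_V)$, so $\beta_{x,y}$ is monic for $|y|\le|x|$. The hypothesis also holds for $C^{op}$, since $M^{C^{op}}=((M^{op})^C)^{op}$ and this identification interchanges latching and matching maps. So $\beta_{x,y}$ is monic for $|x|\le|y|$ too, and (I) holds. ∎

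## 7. Proof of Theorem 4

Here $V=\mathbf{Vect}_k$, and $T\simeq\mathrm{Ch}_{\ge0}(k)$ by Dold–Kan. The category $V^C$ is that of left $\Lambda$-modules, with $h^x=\Lambda e_x$. We view $S_\delta=\mathrm{sk}_\delta\Lambda$ as a bimodule, whose image in $\Lambda$ is $J_\delta$. For a fixed $\delta$, write $\bar\Lambda=\Lambda/J_\delta$, $\bar J=J_{\delta+1}/J_\delta$ and $e=\sum_{|x|=\delta}e_x$.

We use an elementary fact about modules over any ring.

$(*)$ *Let $a:A\to P$ be an injection with $P$ projective. Any injection $u:X\to Y$ whose cokernel is a summand of $\operatorname{coker}a$ is a retract under $X$ of a pushout of $a$.*

Indeed, let $\operatorname{coker}u\oplus Z\cong\operatorname{coker}a$. Lift $P\to\operatorname{coker}a$ to $Y\oplus Z$. The lift sends $A$ into $X$, and $X\sqcup_AP\to Y\oplus Z$ is invertible by the five lemma.

**Part 1.** By Theorem 2, we must show that (I) and (P) hold exactly when $(J_\delta)$ is a standard stratification.

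Assume (I) and (P). To a map $X\to Y$ associate
$$\mathrm{sk}_{\delta+1}X\sqcup_{\mathrm{sk}_\delta X}\mathrm{sk}_\delta Y\to\mathrm{sk}_{\delta+1}Y.$$
This operation sends $b^y$ to $b^y$ if $|y|=\delta$. Otherwise it gives an isomorphism, since both skeleta fix $b^y$ if $|y|<\delta$, and both invert it if $|y|>\delta$. Apply it to the cellular map $0\to\Lambda$. The closure principle shows that $S_\delta\to S_{\delta+1}$ lies in $\overline{\{b^y:|y|=\delta\}}$.

By (I), each such $b^y$ is injective with cokernel $\bar\Lambda e_y$. Consider the class of injections whose cokernel is a projective $\bar\Lambda$-module. It is closed under pushouts and retracts. It is also closed under transfinite composites: the cokernel of such a composite vanishes at objects of degree below $\delta$, so it is a $\bar\Lambda$-module filtered by projectives.

Hence $S_\delta\to S_{\delta+1}$ is in this class. Since $S_n=\Lambda$, we get $S_\delta\cong J_\delta$ for all $\delta$, and the chain is a standard stratification.

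Conversely, assume a standard stratification. We show by induction that $S_\delta\cong J_\delta$, which is classical (cf. [CPS]), and that $0\to J_\delta$ is cellular. Assume both for $\delta$. For $|y|=\delta$, the map $b^y$ is then the inclusion $J_\delta e_y\subseteq\Lambda e_y$.

The projective module $\bar J$ is generated by $e\bar J$, so it is a summand of a sum of copies of $\bar\Lambda e$. By $(*)$, the inclusion $J_\delta\to J_{\delta+1}$ is a retract of a pushout of a sum of these $b^y$. In particular it is cellular. All the modules in that pushout are fixed by $\mathrm{sk}_{\delta+1}$, and $J_{\delta+1}$ agrees with $\Lambda$ on $C_{\le\delta}$. Hence
$$J_{\delta+1}\cong\mathrm{sk}_{\delta+1}J_{\delta+1}\cong S_{\delta+1}.$$
This completes the induction. All maps $S_\delta\to\Lambda$ are injective, which gives (I). Each $h^x$ is a summand of $\Lambda$, which gives (P).

**Part 2.** Suppose the Reedy structure exists. Part 1 gives a standard stratification. The $\delta$-modules are the modules over $D=e\bar\Lambda e$, so $D$ is semisimple by Lemma 5.1. This direction holds over any field.

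Conversely, assume a heredity chain, with $k$ perfect. Condition (I) holds by Part 1, so it remains to prove (H). The counit $\bar\Lambda e\otimes_DeX\to X$ is invertible for $X=\bar\Lambda e$, and hence for $X=\bar J$. Thus $\bar J\cong\bar\Lambda e\otimes_De\bar\Lambda$ as bimodules.

Since $k$ is perfect, the semisimple algebra $D$ is separable, so $D$ is a bimodule summand of $D\otimes_kD$. Therefore $\bar J$ is a bimodule summand of $\bar\Lambda e\otimes_ke\bar\Lambda$. The latter is the cokernel of $\bigoplus_{|y|=|z|=\delta}b^y\hat\otimes b_z$, which is an injection into the projective bimodule $\Lambda e\otimes_ke\Lambda$. Applying $(*)$ to each inclusion $J_\delta\to J_{\delta+1}$ gives (H).

Finally, let $k$ be arbitrary, let $\Lambda/\mathrm{rad}\,\Lambda=\prod_xke_x$, and assume a heredity chain. Then $D/\mathrm{rad}\,D=\prod_{|x|=\delta}ke_x$ and $\mathrm{rad}\,D=0$. Together with (I), this says that $C$ has discrete strata, so Corollary 3.3 applies. ∎

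## 8. Examples that are not bistratified

Let $V$ be $\mathbf{Set}$ or $\mathbf{Vect}_k$. Suppose that every nonempty $C_{<\delta}$ is reflective in $C$, with epimorphic units $x\to r_\delta x$. Then $S_\delta(x,-)=h^{r_\delta x}$, which injects into $h^x$, so (I) holds. The domain of $b^x$ is either initial or represented by an object of lower degree, so (P) follows by induction. The projective Reedy structure therefore exists for every cofibrantly generated model $V$-category.

**Nilpotent groups.** Let $C$ be a skeleton of the category of countable nilpotent groups, graded by nilpotency class. The reflections are the quotients by the terms $\gamma_\delta G$ of the lower central series. We obtain a model structure in which $X$ is fibrant exactly when $X(1)$ is fibrant and $X(G)\to X(G/\gamma_cG)$ is a fibration for each $G$ of class $c\ge1$.

No nonconstant degree function $d$ makes this category bistratified. In a bistratified category, identities are basic and basic level maps are closed under composition [Sh, §6]. The first property forces a retract of an object to have no larger degree than that object. So $d(G)>d(1)$ for some $G$.

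Let $H$ be the restricted direct product of countably infinitely many copies of $G$. Then $d(H)\ge d(G)>d(1)$ and $H\cong H\times H$. The first inclusion and the second projection give a split monic and a split epic endomorphism of $H$. Both are basic, because $\mathrm{id}_H$ is. Their composite factors through the trivial group, a contradiction.

**Truncated polynomial modules.** Let $C$ be the $k$-linear category of the $k[t]$-modules $k[t]/(t^{2n})$ for $n\ge1$, graded by $n$. The reflections are the evident quotients, so the projective Reedy structure exists.

The endomorphisms of the $n$th object that factor through lower degrees form the ideal $(t^2)$. For $n\ge2$, the algebra map $k[t]/(t^{2n})\to k[t]/(t^2)$ has no section. So this graded category is neither bistratified in the sense of [Sh] nor generalized linear Reedy in the sense of [DLL].
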